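\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{cite}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rplus}{\mathbb{R}^d_+}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\B}{B}

\title[A short proof of the fractional Hardy--Maz'ya inequality]
{A short proof of the fractional Hardy--Maz'ya inequality on a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary and self-contained proof of the inequality
$$
\int_{\Rplus}\int_{\Rplus}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,dy\,dx
\ge\mathcal{D}_{d,s,p}\int_{\Rplus}\frac{|u(x)|^p}{x_d^{sp}}\,dx
+C\int_{\Rplus}\frac{|u(x)|^p}{x_d^{sp-\tau}(x_{d-1}^2+x_d^2)^{\tau/2}}\,dx
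$$
of Kijaczko and Szczukiewicz, in which $\mathcal{D}_{d,s,p}$ is the optimal Hardy
constant. One argument covers all $0<s<1$, $p>1$ and $\tau>0$, as well as
Sobolev--Bregman forms. It consists of a change of variables, a tangent line
inequality and an average over a cube.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical Hardy inequalities}
Let $d\ge2$ and $\Rplus=\{x=(x',x_d)\colon x'\in\R^{d-1},\ x_d>0\}$. Although the
constant $((p-1)/p)^p$ in Hardy's inequality on $\Rplus$ is optimal, the inequality
leaves room for a second term of the same homogeneity. Namely, for $p>1$, $\tau>0$
and $u\in C_c^1(\Rplus)$,
$$
\int_{\Rplus}|\nabla u(x)|^p\,dx\ge\left(\frac{p-1}{p}\right)^p
\int_{\Rplus}\frac{|u(x)|^p}{x_d^p}\,dx
+C\int_{\Rplus}\frac{|u(x)|^p}{x_d^{p-\tau}(x_{d-1}^2+x_d^2)^{\tau/2}}\,dx
$$
with $C=C(p,\tau)>0$. This is due to Maz'ya \cite{M} for $p=2$, $\tau=1$, and to
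Tidblom \cite{T} for general $p$ and $0<\tau\le1$, which implies the case $\tau>1$.
For $p=2$, $\tau=1$, Maz'ya and Shaposhnikova \cite{MS} expressed the best $C$
through a one-dimensional eigenvalue problem.

\subsection{Fractional Hardy inequalities}
For $0<s<1$ and $p>1$, the Dirichlet integral is replaced by the Gagliardo energy
$$
E_{s,p}[u]=\int_{\Rplus}\int_{\Rplus}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,dy\,dx.
$$
Bogdan and Dyda \cite{BD} ($p=2$) and Frank and Seiringer \cite{FS2} (general $p$)
proved that the optimal Hardy constant for $E_{s,p}$ and the weight $x_d^{-sp}$ is
\begin{equation}\label{D}
\mathcal{D}_{d,s,p}=2A_{d,sp}\int_0^1\frac{|1-t^{(sp-1)/p}|^p}{(1-t)^{1+sp}}\,dt,
\qquad\text{where}\quad
A_{d,\al}=\frac{\pi^{\frac{d-1}{2}}\Gamma\left(\frac{1+\al}{2}\right)}
{\Gamma\left(\frac{d+\al}{2}\right)}.
\end{equation}

Kijaczko and Szczukiewicz \cite[Theorem 1]{KS} recently showed that Maz'ya's term
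can be added here too. They start from the ground-state remainder estimates of
\cite{FS1,FS2} for $p\ge2$ and of \cite{DK} for $1<p<2$. They then estimate weighted
fractional $p$-Laplacians of two powers of $x_{d-1}^2+x_d^2$, combine the two
resulting inequalities, and finish with a weighted fractional Hardy inequality. The
estimates differ according to the signs of $p-2$ and $sp-1$. Deng and Yang \cite{DY}
subsequently reduced the best constant to an angular variational problem, quoting
\cite{KS} for its positivity. They also observed that the upper bounds on $\tau$
imposed in \cite{KS} can be dropped, since the weight decreases as $\tau$ grows. We
know of no other proof of the inequality.

\subsection{Sobolev--Bregman forms}
Write $a^{\langle\gamma\rangle}=|a|^\gamma\sgn a$. For $0<\al<2$ and $p>1$, the
Sobolev--Bregman form of a real function $u$ is
$$
E'_{\al,p}[u]=\int_{\Rplus}\int_{\Rplus}
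\frac{(u(x)-u(y))\left(u(x)^{\langle p-1\rangle}-u(y)^{\langle p-1\rangle}\right)}
{|x-y|^{d+\al}}\,dy\,dx.
$$
Kijaczko and Lenczewska \cite{KL} found its optimal Hardy constant,
\begin{equation}\label{D'}
\mathcal{D}'_{d,\al,p}=-2A_{d,\al}\left[\B\left(\tfrac{\al-1}{p}+1,-\al\right)
+\B\left(\al-\tfrac{\al-1}{p},-\al\right)+\frac1\al\right],
\end{equation}
where $\B$ is the Beta function and the value for $\al=1$ is $0$. The corresponding
Hardy--Maz'ya inequality is \cite[Theorem 2]{KS}.

\subsection{Main results}
We give a new proof of the two theorems of \cite{KS}, in the following form.

\begin{thm}\label{thm1}
Let $d\ge2$, $0<s<1$, $p>1$ and $\tau>0$. There is $C_{d,s,p,\tau}>0$ such that every
Borel function $u$ with $\int_{\Rplus}|u(x)|^px_d^{-sp}\,dx<\infty$ satisfies
$$
E_{s,p}[u]\ge\mathcal{D}_{d,s,p}\int_{\Rplus}\frac{|u(x)|^p}{x_d^{sp}}\,dx
+C_{d,s,p,\tau}\int_{\Rplus}
\frac{|u(x)|^p}{x_d^{sp-\tau}(x_{d-1}^2+x_d^2)^{\tau/2}}\,dx.
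$$
\end{thm}

\begin{thm}\label{thm2}
Let $d\ge2$, $0<\al<2$, $p>1$ and $\tau>0$. There is $C'_{d,\al,p,\tau}>0$ such that
every real Borel function $u$ with $\int_{\Rplus}|u(x)|^px_d^{-\al}\,dx<\infty$
satisfies
$$
E'_{\al,p}[u]\ge\mathcal{D}'_{d,\al,p}\int_{\Rplus}\frac{|u(x)|^p}{x_d^{\al}}\,dx
+C'_{d,\al,p,\tau}\int_{\Rplus}
\frac{|u(x)|^p}{x_d^{\al-\tau}(x_{d-1}^2+x_d^2)^{\tau/2}}\,dx.
$$
\end{thm}

The integrability assumption holds for all $u\in C_c(\Rplus)$, and for all
$u\in C_c(\overline{\Rplus})$ when $sp<1$ (respectively, $\al<1$). So both classes of
functions considered in \cite{KS} are included. The energies may be infinite.

The proof uses no ground-state representation, no principal values and no previously
known Hardy inequality, and it is not divided into cases. Its constant is explicit,
see \eqref{C}, but it is not optimal. For small $\tau$ it is worse than the one in
\cite{KS}.

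Several ingredients come from earlier work. Kijaczko \cite{K} obtained the constant
\eqref{D} without a ground-state representation, by rescaling the variables by $x_d$
and applying Minkowski's inequality, and our first step is a version of his
rescaling. The maps $T_z$ below, written in logarithmic coordinates, are used together
with supporting line inequalities by Cao, Jin, Tang and Zhu \cite{CJTZ} in the
Triebel--Lizorkin setting. Without its last term, Lemma \ref{tangent} applied to the
Gagliardo energy is the discrete Picone inequality \cite[Lemma 2.6]{FS1}, whose
relation to convexity in $|u|^p$ is explained by Brasco and Franzina \cite{BF}.
Comparing values of $u$ at very different distances from the boundary and absorbing a
small term is the method of Dyda \cite{D} for Hardy inequalities with non-optimal
constants. What we add is the observation that the last term in Lemma \ref{tangent}
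suffices for such an absorption, with Maz'ya's weight and at no cost in the Hardy
constant.

\section{Proofs}

\subsection{A change of variables}
For $x,z\in\Rplus$ let
$$
T_zx=(x'+x_dz',\,x_dz_d),\qquad dm(x)=\frac{dx}{x_d},\qquad
\rho(x)=\frac{x_d}{(x_{d-1}^2+x_d^2)^{1/2}}\in(0,1].
$$
For fixed $x$, the map $z\mapsto T_zx$ is a bijection of $\Rplus$ with Jacobian
$x_d^d$, and $T_zx-x=x_d(z-e_d)$, where $e_d=(0,\dots,0,1)$. Hence the substitution
$y=T_zx$ gives
\begin{equation}\label{subst}
\frac{dy}{|x-y|^{d+\al}}=x_d^{-\al}\,\frac{dz}{|z-e_d|^{d+\al}}.
\end{equation}
For fixed $z$, the map $x\mapsto T_zx$ is a linear bijection of $\Rplus$ which has
determinant $z_d$ and multiplies the last coordinate by $z_d$. It therefore preserves
$m$:
\begin{equation}\label{inv}
\int g\circ T_z\,dm=\int g\,dm,\qquad g\in L^1(m).
\end{equation}
All integrals with respect to $m$ are taken over $\Rplus$.

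\subsection{Two elementary estimates}
The first lemma says that a strictly convex function lies above its tangent, with a
gap that grows at least linearly away from the point of contact.

\begin{lem}\label{tangent}
Let $\Phi\colon[0,\infty)^2\to[0,\infty)$ be continuous and homogeneous of degree one.
Suppose that $f(r)=\Phi(1,r)$ has a continuous, strictly increasing derivative on
$(0,\infty)$, and put $\eta(k)=k(f'(2k)-f'(k))>0$. Then, for $k>0$ and $a,b\ge0$,
$$
\Phi(a,kb)\ge f(k)\,a+kf'(k)\,(b-a)+\eta(k)\,(b-2a)_+.
$$
\end{lem}

\begin{proof}
By continuity and homogeneity we may take $a=1$ and $b>0$. Then
$$
f(kb)-f(k)-kf'(k)(b-1)=k\int_1^b\left(f'(kr)-f'(k)\right)dr.
$$
Since $f'$ increases, the right-hand side is nonnegative for every $b>0$, and is at
least $\eta(k)(b-2)$ for $b>2$.
\end{proof}

The second lemma shows that, for small $z_d$, the map $T_z$ reduces $\rho^\tau$ on
average. It is a form of the Muckenhoupt $A_1$ property of power weights on the line.
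Let $Q=(-\frac12,\frac12)^{d-1}$.

\begin{lem}\label{average}
If $0<\tau\le\frac12$, $x\in\Rplus$ and $z_d>0$, then
$$
\int_Q\rho(T_zx)^\tau\,dz'\le5z_d^\tau\,\rho(x)^\tau.
$$
\end{lem}

\begin{proof}
Put $r=|x_{d-1}/x_d+z_{d-1}|$. For $z'\in Q$ we have $\rho(T_zx)\le z_d/r$ and
$1/\rho(x)\le1+|x_{d-1}|/x_d\le r+2$. Thus
$$
\frac{\rho(T_zx)^\tau}{\rho(x)^\tau}\le z_d^\tau\left(1+\frac2r\right)^{\tau}
\le z_d^\tau\left(1+\frac{\sqrt2}{\sqrt r}\right).
$$
The integral of $|\xi|^{-1/2}$ over an interval of length one is at most $2\sqrt2$, so
the last bracket has integral at most $5$ over $Q$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\al=sp$ and $w(x)=|u(x)|^px_d^{1-\al}$. By assumption $w\in L^1(m)$, and our goal
is
$$
E_{s,p}[u]\ge\mathcal{D}_{d,s,p}\int w\,dm+C_{d,s,p,\tau}\int w\rho^\tau\,dm.
$$
As $\rho\le1$, we may assume that $\tau\le\frac12$. The function
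$\Phi(a,b)=|a^{1/p}-b^{1/p}|^p$ meets the assumptions of Lemma \ref{tangent}, because
$f(r)=|1-r^{1/p}|^p$ and $f'(r)=(1-r^{-1/p})^{\langle p-1\rangle}$.

\medskip\noindent\textbf{Step one: the Hardy term.}
We have $|u(x)-u(y)|^p\ge\Phi(|u(x)|^p,|u(y)|^p)$. By \eqref{subst}, the homogeneity of
$\Phi$ and Tonelli's theorem,
$$
E_{s,p}[u]\ge\int_{\Rplus}
\left(\int\Phi\left(w,\,z_d^{\al-1}\,w\circ T_z\right)dm\right)
\frac{dz}{|z-e_d|^{d+\al}}.
$$
In the inner integral apply Lemma \ref{tangent} with $a=w$, $b=w\circ T_z$ and
$k=z_d^{\al-1}$. The term containing $b-a$ integrates to zero by \eqref{inv}. With
$$
R(z)=\int(w\circ T_z-2w)_+\,dm\ge0,
$$
we are left with
\begin{equation}\label{split}
E_{s,p}[u]\ge\int_{\Rplus}\frac{f(z_d^{\al-1})\,dz}{|z-e_d|^{d+\al}}\int w\,dm
+\int_{\Rplus}\frac{\eta(z_d^{\al-1})\,R(z)}{|z-e_d|^{d+\al}}\,dz.
\end{equation}
The coefficient of $\int w\,dm$ is $\mathcal{D}_{d,s,p}$. Indeed, the Beta integral
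gives $\int_{\R^{d-1}}|z-e_d|^{-d-\al}\,dz'=A_{d,\al}|1-z_d|^{-1-\al}$, so
\begin{equation}\label{coefficient}
\int_{\Rplus}\frac{f(z_d^{\al-1})\,dz}{|z-e_d|^{d+\al}}
=A_{d,\al}\int_0^\infty\frac{f(t^{\al-1})\,dt}{|1-t|^{1+\al}}
=2A_{d,\al}\int_0^1\frac{f(t^{\al-1})\,dt}{(1-t)^{1+\al}},
\end{equation}
which is \eqref{D}. In the last equality we substituted $t\mapsto1/t$ on $(1,\infty)$
and used the identity $rf(1/r)=f(r)$, which follows from the symmetry of $\Phi$.

\medskip\noindent\textbf{Step two: the Maz'ya term.}
Since $0<\rho^\tau\circ T_z\le1$, another application of \eqref{inv} gives
$$
R(z)\ge\int(w\circ T_z-2w)\,(\rho^\tau\circ T_z)\,dm
=\int w\left(\rho^\tau-2\rho^\tau\circ T_z\right)dm.
$$
Let $t_0=20^{-1/\tau}$. For $0<z_d\le t_0$, Fubini's theorem and Lemma \ref{average}
yield
$$
\int_QR(z)\,dz'\ge(1-10z_d^\tau)\int w\rho^\tau\,dm\ge\frac12\int w\rho^\tau\,dm.
$$
Now restrict the last integral in \eqref{split} to $Q\times(t_0/2,t_0)$, where
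$|z-e_d|\le\sqrt d$. This proves the theorem with
\begin{equation}\label{C}
C_{d,s,p,\tau}=\frac12\,d^{-\frac{d+\al}{2}}\int_{t_0/2}^{t_0}\eta(t^{\al-1})\,dt>0.
\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $q=p/(p-1)$ and $\Phi(a,b)=(a^{1/p}-b^{1/p})(a^{1/q}-b^{1/q})$. This function is
nonnegative, continuous, symmetric and homogeneous of degree one, and
$f(r)=1-r^{1/p}-r^{1/q}+r$ has $f''>0$. The two factors in the numerator of
$E'_{\al,p}[u]$ have the same sign, so the reverse triangle inequality, applied to
each, bounds their product from below by $\Phi(|u(x)|^p,|u(y)|^p)$. The preceding proof
used nothing else about $\Phi$. It therefore gives the assertion, with
$C'_{d,\al,p,\tau}$ defined by \eqref{C} and with the Hardy constant
\eqref{coefficient}.

It remains to identify this constant with \eqref{D'}. Both vanish for $\al=1$, so let
$\al\ne1$. Put $\beta=(\al-1)/p$ and $\gamma=\al-1-\beta$. For
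$\operatorname{Re}\zeta>0$, expanding the product gives
$$
\int_0^1(1-t^\beta)(1-t^\gamma)(1-t)^{\zeta-1}\,dt
=\frac1\zeta-\B(\beta+1,\zeta)-\B(\al-\beta,\zeta)+\B(\al,\zeta).
$$
The left-hand side is holomorphic for $\operatorname{Re}\zeta>-2$, so the identity
extends to $\zeta=-\al$. Since $\B(\al,-\al)=0$, multiplication by $2A_{d,\al}$ shows
that \eqref{coefficient} equals \eqref{D'}.
\end{proof}

\end{document}
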